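\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\ann{\operatorname{ann}}
\def\cone{\operatorname{cone}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\depth{\operatorname{depth}}
\def\ge{\geqslant}
\def\gt{\operatorname{gt}}
\def\H{\mathrm{H}}
\def\hom{\operatorname{Hom}}
\def\K{\mathrm{K}}
\def\le{\leqslant}
\def\level{\operatorname{level}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\title{An elementary proof that Krull dimension bounds Rouquier dimension from below}
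\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Mifune's inequality $\dim R\le\dim\db(\mod R)$ for every commutative noetherian ring $R$, in which the ascending chain condition takes the place of big Cohen--Macaulay algebras.
\end{abstract}
\maketitle

\section{Introduction}
Starting from one object of a triangulated category $\T$, one may try to reach all the others by taking cones, with shifts, finite direct sums and direct summands allowed at no cost.
The least number of cones that suffices, for the best starting object, is the Rouquier dimension $\dim\T$.
The notion goes back to Bondal and Van den Bergh \cite{BV} and Rouquier \cite{Rou}, and is recalled in Definition \ref{def_dim}.

For a commutative noetherian ring $R$, write $\db(R)$ for the bounded derived category of finitely generated $R$-modules.
The subject of this paper is the following recent theorem \cite[Theorem 1.2]{Mif}.

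\begin{thm}[Mifune]\label{prev}
Every commutative noetherian ring $R$ satisfies $\dim R\le\dim\db(R)$.
\end{thm}

Here is some of its history.
The case of reduced algebras of finite type over a field is due to Rouquier \cite[Proposition 7.16]{Rou}.
For reduced rings, the weaker bound $\dim R-1$ was found by Aihara--Takahashi \cite[Corollary 6.6]{AT} when $\dim R$ is finite, and by Dey--Lank--Takahashi \cite[Lemma 2.5]{DLT} in general.
Letz \cite{L}, working with Koszul objects in the manner of Bergh--Iyengar--Krause--Oppermann \cite{BIKO}, showed how any sequence of ring elements produces a sequence of ghost maps.
She proved that their composition is nonzero when the sequence of elements is regular, and this gives the bound $\depth R$ for local rings.
Mifune localizes and applies the dual of her construction to a system of parameters $x_1,\ldots,x_d$.
The composition he obtains is nonzero precisely when
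\[
x_1^{n_1}\cdots x_d^{n_d}\notin(x_1^{n_1+1},\ldots,x_d^{n_d+1}).
\]
This is the assertion of Hochster's monomial conjecture, and Mifune derives it from Andr\'e's theorem \cite{An} on the existence of big Cohen--Macaulay algebras, whose proof uses perfectoid spaces.

We prove Theorem \ref{prev} without any such input, in the following form.

\begin{thm}[Theorem \ref{mthm}, Corollary \ref{cor_dim}]\label{mthm_int}
Let $\p_0\subsetneq\cdots\subsetneq\p_d$ be prime ideals of a commutative noetherian ring $R$, and let $x_i\in\p_i\setminus\p_{i-1}$ for $1\le i\le d$.
Given $G\in\db(R)$, the Koszul complex on suitable powers of $x_1,\ldots,x_d$ has $G$-level at least $d+1$.
Consequently, $\dim R\le\dim\db(R)$.
\end{thm}

We keep the tower of Koszul complexes used by Letz and Mifune, and change the reason why the composition is nonzero.
We take the cone of $x^{2n+1}$ where they take that of $x^{n+1}$, and we follow the annihilator of the composition along the chain of primes.
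A computation of a few lines (Lemma \ref{key}) shows that after $i$ steps this annihilator lies in $\p_i$.
The only commutative algebra involved is the ascending chain condition and the definition of a prime ideal.
In particular, the proof needs no localization, systems of parameters, regular sequences or local cohomology.

Section 2 contains the whole proof of Theorem \ref{mthm_int}, and also recovers Mifune's local statement about systems of parameters.
Section 3, on which the proof does not depend, illustrates the choice of exponents and applies the same argument to other triangulated categories.

\begin{conv}
The ring $R$ is always commutative and noetherian, and subcategories are full and closed under isomorphism.
A triangulated category is {\em $R$-linear} if its Hom sets are $R$-modules, composition is $R$-bilinear, and the shift functor is $R$-linear.
For a morphism $f$ in such a category, $\ann f$ is the ideal $\{s\in R\mid sf=0\}$.
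\end{conv}

\section{Proof of the main theorem}
This section fixes the terminology, proves two lemmas, and deduces the theorem from them.

\begin{dfn}\label{def_dim}
Let $\T$ be a triangulated category and $G$ an object of $\T$.
\begin{enumerate}[\rm(1)]
\item
If $\X$ is a class of objects, $\langle\X\rangle$ consists of the direct summands of finite direct sums of shifts of objects in $\X$.
If $\Y$ is another class, $\X\ast\Y$ consists of the objects $Y$ that fit into an exact triangle $A\to Y\to B\to A[1]$ with $A\in\X$ and $B\in\Y$.
\item
Put $\langle G\rangle_0=0$ and $\langle G\rangle_r=\langle\langle G\rangle_{r-1}\ast\langle G\rangle\rangle$ for $r\ge1$.
These subcategories increase with $r$.
The {\em $G$-level} of an object $E$ is $\level^G_\T E=\inf\{r\ge0\mid E\in\langle G\rangle_r\}$.
\item
The {\em generation time} of $G$ is $\gt(G)=\sup_{E\in\T}(\level^G_\T E-1)$, and the {\em Rouquier dimension} of $\T$ is $\dim\T=\inf_{G\in\T}\gt(G)$.
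\item
Put $\hom^*_\T(E,G)=\bigoplus_{j\in\mathbb{Z}}\hom_\T(E,G[j])$.
A morphism $g:E\to E'$ is {\em $G$-coghost} if $hg=0$ for all $j\in\mathbb{Z}$ and all $h:E'\to G[j]$.
In that case $hg=0$ for all $h:E'\to B$ with $B\in\langle G\rangle$.
\end{enumerate}
\end{dfn}

The first lemma is the well-known coghost lemma; compare \cite[Lemma 4.11]{Rou}.
We include its proof for completeness.

\begin{lem}\label{coghost}
If a nonzero morphism $f:X\to E$ in $\T$ is a composition of $r$ morphisms that are $G$-coghost, then $\level^G_\T E\ge r+1$.
\end{lem}
\begin{proof}
We show by induction on $r$ that any composition $f:X\to E$ of $r$ coghost morphisms satisfies $hf=0$ for all $h:E\to Y$ with $Y\in\langle G\rangle_r$.
Taking $h=1_E$ then gives the lemma.
The case $r=0$ is clear.
For $r>0$, write $f=gf'$, where $g$ is coghost and $f'$ is a composition of $r-1$ coghost morphisms.
The desired vanishing passes to finite direct sums and direct summands, so we may assume that there is an exact triangle $A\xrightarrow{a}Y\xrightarrow{b}B\to A[1]$ with $A\in\langle G\rangle_{r-1}$ and $B\in\langle G\rangle$.
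Then $bhg=0$, so $hg=av$ for some morphism $v$ with target $A$.
By induction $vf'=0$, and thus $hf=avf'=0$.
\end{proof}

The second lemma is the heart of the matter: one coghost morphism costs only one step in a chain of primes.
The argument that $g$ is coghost is dual to that of Letz \cite[Lemma 2.3]{L}, as in \cite[Lemma 2.3]{Mif}.
What is new is the bound on the annihilator.

\begin{lem}\label{key}
Let $\T$ be an $R$-linear triangulated category, $G$ an object and $f:X\to E$ a morphism of $\T$, such that the $R$-modules $\hom^*_\T(E,G)$ and $\hom_\T(X,E)$ are finitely generated.
Let $\p\subsetneq\q$ be prime ideals with $\ann f\subseteq\p$, and let $x\in\q\setminus\p$.
Then there are an integer $n>0$ and a $G$-coghost morphism $g:E\to\cone(x^{2n+1}\cdot1_E)$ such that $\ann(gf)\subseteq\q$.
\end{lem}
\begin{proof}
The $R$-module
\[
M=\hom^*_\T(E,G)\oplus\bigl(\hom_\T(X,E)/Rf\bigr)
\]
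is noetherian, so the chain $(0:_Mx)\subseteq(0:_Mx^2)\subseteq\cdots$ is eventually constant.
Fix $n>0$ with
\begin{equation}\label{stable}
(0:_Mx^{2n+1})=(0:_Mx^n).
\end{equation}
Form an exact triangle $E\xrightarrow{x^{2n+1}}E\xrightarrow{\delta}E'\to E[1]$, and put $g=x^n\delta$.

For any $h:E'\to G[j]$ we have $x^{2n+1}h\delta=0$.
Hence $hg=x^nh\delta=0$ by \eqref{stable}, and $g$ is $G$-coghost.

Let $s\in\ann(gf)$.
Then $\delta\circ(sx^nf)=0$, so the triangle provides $u:X\to E$ with $sx^nf=x^{2n+1}u$.
Thus $x^{2n+1}$ kills the class of $u$ modulo $Rf$, and \eqref{stable} gives $x^nu=rf$ for some $r\in R$.
It follows that $sx^nf=x^{n+1}rf$, that is,
\[
x^n(s-xr)\in\ann f\subseteq\p.
\]
As $x\notin\p$, we get $s-xr\in\p\subseteq\q$.
As $x\in\q$, we conclude that $s\in\q$.
\end{proof}

It remains to apply Lemma \ref{key} once for each inclusion in a chain of primes.
Below, $\K(-)$ denotes the Koszul complex over $R$.

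\begin{thm}\label{mthm}
Let $\p_0\subsetneq\cdots\subsetneq\p_d$ be prime ideals of $R$, and let $x_i\in\p_i\setminus\p_{i-1}$ for $1\le i\le d$.
For every $G\in\db(R)$ there are positive integers $n_1,\ldots,n_d$ with
\[
\level^G_{\db(R)}\K(x_1^{2n_1+1},\ldots,x_d^{2n_d+1})\ge d+1.
\]
\end{thm}
\begin{proof}
If $E$ is a bounded complex of finitely generated free modules, then $\hom^*_{\db(R)}(E,G)=\H^*(\hom_R(E,G))$ and $\hom_{\db(R)}(R,E)=\H^0(E)$ are finitely generated, and the cone of a scalar on $E$ is again a complex of this kind.
We may therefore start with $E_0=R$ and $f_0=1_R$, for which $\ann f_0=0\subseteq\p_0$, and apply Lemma \ref{key} to $f_{i-1}$ and $x_i\in\p_i\setminus\p_{i-1}$ for $i=1,\ldots,d$ in turn.
This yields integers $n_i>0$ and $G$-coghost morphisms
\[
g_i:E_{i-1}\to E_i=\cone(x_i^{2n_i+1}\cdot1_{E_{i-1}})
\]
such that $f_i=g_if_{i-1}:R\to E_i$ satisfies $\ann f_i\subseteq\p_i$.
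In particular $1\notin\ann f_d$, so $f_d=g_d\cdots g_1$ is nonzero.
Since $E_d$ is the Koszul complex in the statement, Lemma \ref{coghost} finishes the proof.
\end{proof}

Theorem \ref{prev} follows at once, whether or not $\dim R$ is finite.

\begin{cor}\label{cor_dim}
The inequality $\dim R\le\dim\db(R)$ holds for every commutative noetherian ring $R$.
\end{cor}
\begin{proof}
If $R$ has a chain of primes of length $d$, then Theorem \ref{mthm} gives $\gt(G)\ge d$ for all $G\in\db(R)$, and so $\dim\db(R)\ge d$.
\end{proof}

\begin{rem}\label{rem_sop}
\begin{enumerate}[\rm(1)]
\item
Mifune deduces Theorem \ref{prev} from the following statement \cite[Theorem 2.4]{Mif}: if $R$ is local, $x_1,\ldots,x_d$ is a system of parameters and $G\in\db(R)$, then $\K(x_1^{m_1+1},\ldots,x_d^{m_d+1})$ has $G$-level at least $d+1$ for some positive integers $m_i$.
This too is a special case of Theorem \ref{mthm}, with $m_i=2n_i$, because a system of parameters is adapted to a chain of primes.

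Indeed, choose a prime $\p_0$ with $\dim R/\p_0=d$.
Suppose that a prime $\p_{i-1}$ contains $x_1,\ldots,x_{i-1}$ and that $\dim R/\p_{i-1}=d-i+1$.
Then $x_i,\ldots,x_d$ is a system of parameters of $R/\p_{i-1}$.
Factoring out a parameter lowers the dimension by exactly one \cite[Theorem 14.1]{Mat}, so $\dim R/(\p_{i-1}+x_iR)=d-i$.
Hence $x_i\notin\p_{i-1}$, and there is a prime $\p_i\supseteq\p_{i-1}+x_iR$ with $\dim R/\p_i=d-i$.
\item
The idea that large exponents avoid the difficulty of the monomial conjecture is old.
Hochster \cite{Ho} observed that the conjecture holds for sufficiently high powers of any system of parameters, a fact that reflects the nonvanishing of top local cohomology.
Lemma \ref{key} uses neither of these results.
Its computation is a variant of the classical argument for Krull's intersection theorem for a principal ideal.
What it shows is that $\ann(gf)\subseteq(\ann f:x^\infty)+xR$.
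Up to radical, the right-hand side is the boundary ideal of $x$ in $R/\ann f$, which appears in the description of Krull dimension by Coquand, Lombardi and Roy \cite{CLR}.
\end{enumerate}
\end{rem}

\section{Examples}
In this section we look at the exponents in a simple case, and then go beyond $\db(R)$.
The first example shows why Lemma \ref{key} enlarges the exponent and involves the module $\hom_\T(X,E)/Rf$.

\begin{ex}
Let $R=k[y,z]$ for a field $k$, and take the chain $0\subsetneq(y)\subsetneq(y,z)$ with $x_1=yz$ and $x_2=z$.
For $a,b>0$ the monomial $x_1^ax_2^b=y^az^{a+b}$ always lies in $(x_1^{a+1},x_2^{b+1})$.
So for this sequence the composition formed with the exponents of \cite{L,Mif} is zero.
In contrast, $x_1^ax_2^b$ lies outside $(x_1^{2a+1},x_2^{2b+1})$ if and only if $b\ge a$.
The choice \eqref{stable} enforces this inequality for $a=n_1$ and $b=n_2$: in the proof of Theorem \ref{mthm} we have $\hom_{\db(R)}(R,E_1)/Rf_1\cong R/(y^az^a)$, whose $z$-power torsion submodule is isomorphic to $R/(z^a)$.
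\end{ex}

The proof of Theorem \ref{mthm} uses nothing about $\db(R)$ except the finiteness of certain Hom modules.
It therefore gives the next result.
For noetherian rings acting in degree zero, this replaces depth by dimension in Letz's bound \cite[Theorem B]{L}.

\begin{prop}\label{general}
Let $\T$ be an $R$-linear triangulated category, and let $X$ be an object such that $\hom^*_\T(X,Y)$ is a finitely generated $R$-module for every $Y\in\T$.
Then $\dim R/\ann(1_X)\le\dim\T$.
\end{prop}
\begin{proof}
Let $G\in\T$, let $\p_0\subsetneq\cdots\subsetneq\p_d$ be primes containing $\ann(1_X)$, and choose $x_i\in\p_i\setminus\p_{i-1}$.
Apply Lemma \ref{key} repeatedly as in the proof of Theorem \ref{mthm}, starting from $E_0=X$ and $f_0=1_X$.
This is possible because $\hom_\T(X,E_i)$ is finitely generated by hypothesis, and $\hom^*_\T(E_i,G)$ is finitely generated by induction on $i$ and the long exact sequence of the triangle defining $E_i$.
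We obtain a nonzero composition $X\to E_d$ of $d$ morphisms that are $G$-coghost, and Lemma \ref{coghost} gives $\gt(G)\ge d$.
\end{proof}

\begin{ex}
Let $\Lambda$ be a module-finite $R$-algebra, not necessarily commutative, and let $\T$ be the bounded derived category of finitely generated $\Lambda$-modules.
For each $Y\in\T$ the $R$-module $\hom^*_\T(\Lambda,Y)=\H^*(Y)$ is finitely generated.
Proposition \ref{general} with $X=\Lambda$ yields
\[
\dim R/\ann_R\Lambda\le\dim\db(\mod\Lambda).
\]
For $\Lambda$ with full support over a catenary, Jacobson, J-2 domain of finite Krull dimension, this is the affine case of a theorem of Bhaduri--Dey--Lank \cite[Theorem C]{BDL}.
\end{ex}

\end{document}
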